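# Optimal coherent-state approximation of equivariant quantum channels and their output entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschieri, Ruba and Solovej approximated SU(2)-equivariant channels by coherent-state measure-and-prepare channels, and deduced a formula for output entropies with error $O(K^{-1}\log K)$ in the output spin $K$. We extend both results to every compact connected semisimple group, with absolute constants and without the logarithm. For SU(2) we compute the approximation error exactly, and we determine exactly when the approximant is the best entanglement-breaking one. We also find the next term of the entropy formula for pure inputs, which gives the minimal output entropy of every extreme channel up to $O(K^{-3/2})$.

## 1. Introduction

Integrals over a group use normalized Haar measure. Inner products are antilinear in the first variable, and $S(\rho)=-\operatorname{Tr}\rho\log\rho$. We write $\|\cdot\|_{p\to p}$ for the norm induced by the Schatten $p$-norm and $\|\cdot\|_\diamond$ for the diamond norm.

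Let $V$ and $\mathcal H$ be irreducible unitary representations of a compact connected semisimple Lie group $G$, of dimensions $n$ and $d$. Let $v\in\mathcal H$ be a unit highest weight vector. A state $\sigma$ on $V$ defines a generalized Husimi density and a measure-and-prepare channel:
$$
f_\rho(g)=n\operatorname{Tr}(\rho\, g\sigma g^{-1}),\qquad
\Psi(\rho)=\int f_\rho(g)\,|gv\rangle\langle gv|\,dg. \tag{1}
$$

### Previous results

Let $G=\mathrm{SU}(2)$, and let $V=\mathcal H_J$ and $\mathcal H=\mathcal H_K$ have spins $J$ and $K>0$. The equivariant channels $B(\mathcal H_J)\to B(\mathcal H_K)$ form a simplex. Its vertices $\Phi_i$, where $|K-J|\le K+i\le K+J$, have Choi states supported on spin $K+i$. Let $\Psi_i$ be the channel (1) with $\sigma=|{-i}\rangle\langle -i|$, and put
$$\ell_i=(J-i)(J+i+1).$$

The best bounds I know of are those of Aschieri, Ruba and Solovej [1, Theorem 5 and Corollary 7]. In our notation they read
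$$
(d/n)^{1-1/p}\,\|\Phi_i-\Psi_i\|_{p\to p}\le \frac{12\,\ell_i}{2K-J+i+1}, \tag{2}
$$
$$
\Big|S(\Phi_i(\rho))-\log d+\int f_\rho\log f_\rho\Big|
\le C\log(2K+1)\,\frac{(2J+1)(J-|i|+1)}{2K-J+i+1}\qquad(K\ge1). \tag{3}
$$

Van Haastrecht [3] proved trace limit formulas for SU(2) and SU(1,1). The sequel [2] sharpens the Berezin–Toeplitz estimates of [1] and extends them to projective spaces; its theorems concern the quantization maps, not (2) or (3).

For general groups, König and Mitchison [5], building on [4], approximate each output of an extreme channel by a mixture of coherent states. Their trace-norm error is $4\sqrt{1-\delta}$, or $4(1-\delta)$ in multiplicity one, where $\delta$ is a representation-theoretic overlap. Chiribella [6] gives diamond-norm bounds for symmetric powers. Rotationally invariant states with positive partial transpose (PPT) have been described for small spins, for example in [7, 8]. For recent work on output entropies of covariant channels see [9]. I have not seen Aschieri's thesis, which according to [9] discusses Cartan channels.

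### New results

Fix an invariant inner product on the Lie algebra. Let $\mu$ and $\lambda\ne0$ be the highest weights of $V$ and $\mathcal H$, and let $\rho_G$ be half the sum of the positive roots. Put
$$
c(V)=(\mu,\mu+2\rho_G),\qquad
m=\min\{(\lambda,\alpha):\alpha\text{ a root},\ (\lambda,\alpha)>0\},\qquad
\eta=\frac{c(V)}m .
$$
Test functions $\varphi$ are real and continuous on $[0,\infty)$, with locally Lipschitz derivative on $(0,\infty)$. We set $[\varphi]=\operatorname{ess\,sup}_{x>0}x|\varphi''(x)|$, so that $[x\log x]=1$.

**Theorem 1.** There is an explicit affine map $\Phi\mapsto\sigma_\Phi$ from equivariant channels $B(V)\to B(\mathcal H)$ to states on $V$ with the following properties. Take $\sigma=\sigma_\Phi$ in (1).

(a) For $1\le p\le\infty$,
$$(d/n)^{1-1/p}\|\Phi-\Psi\|_{p\to p}\le\|\Phi-\Psi\|_\diamond\le2\eta .$$

(b) If $\eta\le1/8$, then for every state $\rho$,
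$$\Big|\frac1d\operatorname{Tr}\varphi\big(d\,\Phi(\rho)\big)-\int\varphi(f_\rho)\Big|\le60\,\eta\,[\varphi].$$
In particular, $\big|S(\Phi(\rho))-\log d+\int f_\rho\log f_\rho\big|\le60\eta$.

Singular weights $\lambda$ and tensor product multiplicities are allowed. For SU(2) we have $\eta=J(J+1)/K$ and $\sigma_{\Phi_i}=|{-i}\rangle\langle -i|$, so the approximant is that of [1]. In this case we prove more. Put
$$
\delta_i=\prod_{k=1}^{J+i+1}\Big(1-\frac{J-i}{2K+k}\Big),\qquad
\eta_i=\frac{\ell_i+\ell_{-i}}{2K+1}=\frac{2\,(J(J+1)-i^2)}{2K+1}.
$$

**Theorem 2.** (a) We have
$$\|\Phi_i-\Psi_i\|_\diamond=2(1-\delta_i)\le\frac{2\ell_i}{2K+1}.$$
Hence the right side of (2) can be replaced by $2\ell_i/(2K+1)$. For $p=\infty$ and fixed $J$ and $i<J$, this is asymptotically an equality as $K\to\infty$.

(b) Let $K\ge J$. Then $\Psi_i$ minimizes the diamond distance to $\Phi_i$ among all entanglement-breaking channels if and only if $\ell_i\le2K$. The same holds among all PPT channels.

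**Theorem 3.** (a) Let $\Phi=\sum_ip_i\Phi_i$ be a convex combination, with $\eta_i<1$ whenever $p_i>0$. For every state $\rho$,
$$\Big|\frac1d\operatorname{Tr}\varphi\big(d\,\Phi(\rho)\big)-\int\varphi(f_\rho)\Big|\le\frac54\,[\varphi]\sum_ip_i\frac{\eta_i}{1-\eta_i}.$$

(b) There is an absolute constant $C$ such that, for $\eta_i\le1/2$ and every pure state $\rho$,
$$\Big|S(\Phi_i(\rho))-\tfrac12\log\big((2K+1)(2K+2i+1)\big)+\int f_\rho\log f_\rho\Big|\le C\eta_i^{3/2}.$$

Part (a) removes the logarithm from (3). Part (b) with $i=J$ shows that the constant $5/4$ cannot be replaced by one below $1/2$. Both entropies are concave in $\rho$, so (b) also gives, uniformly in $J$ and $i$,
$$
\min_\rho S(\Phi_i(\rho))=\tfrac12\log\big((2K+1)(2K+2i+1)\big)+\min_\rho\Big(-\int f_\rho\log f_\rho\Big)+O(\eta_i^{3/2}).
$$
I do not claim that the constant 60 or the exponent $3/2$ is optimal.

Theorem 2(a) is elementary, and the use of an overlap parameter goes back to [4, 5]. The main new tools are a trace inequality (Lemma 5) and a positivity property of an inverse Clebsch–Gordan matrix (Lemma 6).

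## 2. The approximant and Theorem 1(a)

### Choi states

Let $\mathcal W=\mathcal H\otimes\bar V$. The Choi state $\omega_\Phi$ on $\mathcal W$ is defined by
$$\langle\xi,\Phi(|\psi\rangle\langle\psi|)\xi\rangle=n\,\langle\xi\otimes\bar\psi,\omega_\Phi(\xi\otimes\bar\psi)\rangle .$$
Since $V$ is irreducible, equivariant channels correspond bijectively to invariant states. Write $\operatorname{Tw}(\omega)=\int g\omega g^{-1}dg$.

Any two channels satisfy $\|\Phi-\Psi\|_\diamond\ge\|\omega_\Phi-\omega_\Psi\|_1=:2t$. If both are equivariant, the positive and negative parts of $\omega_\Phi-\omega_\Psi$ are invariant. Thus $\Phi-\Psi=t(\Phi_+-\Phi_-)$ with equivariant channels $\Phi_\pm$. These have $1\to1$ norm $1$ and $\infty\to\infty$ norm $\|\Phi_\pm(1)\|=n/d$. By interpolation,
$$
(d/n)^{1-1/p}\|\Phi-\Psi\|_{p\to p}\le\|\Phi-\Psi\|_\diamond=\|\omega_\Phi-\omega_\Psi\|_1. \tag{4}
$$

### Construction of $\sigma_\Phi$

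Normalize the root vectors $E_\alpha$, $\alpha>0$, so that $[E_\alpha,E_\alpha^*]$ acts on weight $\beta$ as $(\beta,\alpha)$. Let $L$ be the stabilizer of $\mathbb Cv$, and let $\mathfrak n$ be spanned by the $E_\alpha$ with $(\lambda,\alpha)>0$.

Let $V_\nu$ be the irreducible representation of highest weight $\nu$, and $d_\nu$ its dimension. It is standard that the joint kernel $V_\nu^{\mathfrak n}$ is the irreducible $L$-module of highest weight $\nu$. Let $Q_\nu$ be the projection onto it, and put
$$e_\nu=\operatorname{Tr}Q_\nu,\qquad r_\nu=\frac{d_\nu}{d\,e_\nu},\qquad\text{so that}\qquad d\operatorname{Tw}(Q_\nu)=r_\nu^{-1}.$$

Write $\mathcal W=\bigoplus_\nu V_\nu\otimes\mathbb C^{k_\nu}$, with isotypic projections $P_\nu$. Put $\mathcal M_\nu=V_\nu^{\mathfrak n}\otimes\mathbb C^{k_\nu}$ and $\mathcal M=\bigoplus\mathcal M_\nu$. Let $\Pi:\mathcal M\to v\otimes\bar V$ be the orthogonal projection, which is $L$-equivariant.

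The map $\Pi$ is injective. Indeed, for $h\in\mathcal M$ and $E_\alpha\in\mathfrak n$,
$$\langle E_\alpha^*x\otimes y,h\rangle=-\langle x\otimes E_\alpha^*y,h\rangle,$$
and these $E_\alpha^*$ generate $\mathcal H$ from $v$. So $h\perp v\otimes\bar V$ forces $h=0$.

Take the polar decomposition $\Pi=UD$. Here $U$ is an $L$-equivariant isometry. By Schur's lemma, $D=\bigoplus1\otimes D_\nu$ with $0<D_\nu\le1$. The same formula extends $D$ to a $G$-invariant operator on $\mathcal W$. We have
$$P_\nu Uh=Dh\qquad(h\in\mathcal M_\nu). \tag{5}$$
Indeed, the $L$-type $\nu$ occurs only once in $V_\nu$, so $P_\nu Uh\in\mathcal M_\nu$. Moreover, $\langle h',Uh\rangle=\langle\Pi h',Uh\rangle=\langle h',Dh\rangle$ for all $h'\in\mathcal M_\nu$.

Given $\omega_\Phi=\bigoplus d_\nu^{-1}1\otimes C_\nu$, put $\omega_0=\bigoplus e_\nu^{-1}Q_\nu\otimes C_\nu$. Define $\sigma_\Phi$ by
$$U\omega_0U^*=|v\rangle\langle v|\otimes\overline{\sigma_\Phi}.$$
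Then $\omega_\Phi=\operatorname{Tw}(\omega_0)$ and $\omega_\Psi=\operatorname{Tw}(U\omega_0U^*)$.

**Lemma 4.** For every $\nu$ occurring in $\mathcal W$, we have $D_\nu^2\ge1-\eta$ and $r_\nu\le e^\eta$.

*Proof.* Let $\mathcal N=2\sum_{\alpha>0}E_\alpha^*E_\alpha$. It is at most twice the Casimir operator, so $\mathcal N\le2c(V)$ on $\bar V$. On the weight $\beta$ space of $\mathcal H$ it equals $|\lambda+\rho_G|^2-|\beta+\rho_G|^2$.

We claim that this is at least $2m$ for $\beta\ne\lambda$. Choose such a $\beta$ with $|\beta+\rho_G|$ maximal.

- If $\beta$ is not dominant, some simple reflection $s_\alpha$ strictly increases $|\beta+\rho_G|$. Then $s_\alpha\beta=\lambda$, and the value is $2(\lambda,\alpha)\ge2m$.
- If $\beta$ is dominant, choose a simple root $\alpha$ with $(\lambda,\alpha)>0$ such that $\lambda-\alpha-\beta$ is a possibly empty sum of positive roots. Since $\lambda+\beta+2\rho_G-\alpha$ is dominant,
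$$|\beta+\rho_G|^2\le|\lambda-\alpha+\rho_G|^2=|\lambda+\rho_G|^2-2(\lambda,\alpha).$$

This proves the claim. A unit highest weight vector $h\in\mathcal W$ satisfies $(E_\alpha\otimes1)h=-(1\otimes E_\alpha)h$. Hence
$$2m(1-\|Dh\|^2)\le\langle h,(\mathcal N\otimes1)h\rangle=\langle h,(1\otimes\mathcal N)h\rangle\le2c(V),$$
which gives the first bound.

Since $\Pi$ is injective, $\lambda-\nu$ is a weight of $V$. Let $\beta$ be its dominant Weyl conjugate. Weyl's dimension formulas for $G$ and $L$ give
$$
\log r_\nu=\sum_{(\lambda,\alpha)>0}\log\frac{(\nu+\rho_G,\alpha)}{(\lambda+\rho_G,\alpha)}
\le\frac1m\sum_{\alpha>0}|(\lambda-\nu,\alpha)|
=\frac{(\beta,2\rho_G)}m\le\frac{(\mu,2\rho_G)}m\le\eta.\qquad\square
$$

*Proof of Theorem 1(a).* We may assume $\eta<1$. The state $\omega_0$ is a mixture of pure states $|h\rangle\langle h|$, each with $h$ in a single $\mathcal M_\nu$. Twirling removes cross terms between isotypic components. So by (5),
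$$\operatorname{Tw}(|Uh\rangle\langle Uh|)\ge\operatorname{Tw}(|Dh\rangle\langle Dh|).$$

The operator $|h\rangle\langle h|-|Dh\rangle\langle Dh|$ has at most one positive eigenvalue. Since $\|h-Dh\|\le1-\sqrt{1-\eta}$, that eigenvalue is at most
$$\max_{0\le x\le1}\Big[x^2-\big(x-1+\sqrt{1-\eta}\big)_+^2\Big]=\eta .$$
Thus $\omega_\Phi-\omega_\Psi$ is bounded above by a positive operator of trace at most $\eta$. Being traceless, it has trace norm at most $2\eta$. Now apply (4). $\square$

## 3. A trace inequality

Write $\tau=d^{-1}\operatorname{Tr}$ and $\xi=\xi(g)=gv$, so that $d\int|\xi\rangle\langle\xi|=1$.

In Theorems 1(b) and 3(a) we may assume $[\varphi]\le1$. We may also assume that $\varphi'$ is Lipschitz on $[0,\infty)$, by replacing $\varphi$ with $\varphi(\cdot+\kappa)$ and letting $\kappa\downarrow0$. We make both assumptions from now on.

**Lemma 5.** Let $E$ be a finite-dimensional Hilbert space, and let $w:G\to E$ and $F:G\to(0,\infty)$ be continuous. Put
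$$Y=d\int|w\rangle\langle\xi|,\qquad X=Y^*Y,\qquad\tilde f=\operatorname{Re}\langle Y\xi,w\rangle,$$
$$R=\int\frac{\|Y^*w-F\xi\|^2}F+\int\|Y\xi-w\|^2.$$
Then
$$\Big|\int\big[\varphi(F)+\varphi'(F)(\tilde f-F)\big]-\tau\varphi(X)\Big|\le\frac54R,\qquad\int\|(\sqrt X-\sqrt F)\xi\|^2\le R.$$

*Proof.* Let $(e_k)$ be an orthonormal eigenbasis of $X$, with $Xe_k=s_k^2e_k$ and $s_k\ge0$. Put $t=\sqrt F$, $u_k=\langle e_k,\xi\rangle$ and $z_k=\langle Ye_k,w\rangle$. Then
$$\sum_k|u_k|^2=1,\qquad\int|u_k|^2=\frac1d,\qquad\sum_k\operatorname{Re}\bar u_kz_k=\tilde f,\qquad\int\bar u_kz_k=\frac{s_k^2}d.$$
Let $\chi(x)=\varphi(x)-x\varphi'(x)$, so that $\chi'=-x\varphi''$. By these four identities, the difference to be estimated equals $\int\sum_kI_k$, where
$$
\begin{aligned}
I_k&=\big(\varphi'(t^2)-\varphi'(s_k^2)\big)\operatorname{Re}\bar u_kz_k+\big(\chi(t^2)-\chi(s_k^2)\big)|u_k|^2\\
&=\int_{s_k^2}^{t^2}\varphi''(x)\operatorname{Re}\big[\bar u_k(z_k-xu_k)\big]\,dx.
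\end{aligned}
$$

Put $\alpha_k=(z_k-t^2u_k)/t$. Put $\beta_k=\langle Ye_k/s_k,Y\xi-w\rangle$ if $s_k>0$, and $\beta_k=0$ otherwise. In both cases $s_k\beta_k=s_k^2u_k-z_k$. Bessel's inequality gives
$$\int\sum_k(|\alpha_k|^2+|\beta_k|^2)\le R.$$

Drop the index $k$ and substitute $x=\theta t^2+(1-\theta)s^2$. Then
$$(s^2-t^2)u=t\alpha+s\beta,\qquad z-xu=\theta t\alpha-(1-\theta)s\beta,$$
and therefore
$$I=-\int_0^1\varphi''(x)\Big[\theta t^2|\alpha|^2-(1-\theta)s^2|\beta|^2+(2\theta-1)st\operatorname{Re}\bar\alpha\beta\Big]d\theta.$$
We have
$$|\varphi''(x)|\le\frac1x,\qquad\frac{st}x\le\frac1{2\sqrt{\theta(1-\theta)}},\qquad\int_0^1\frac{|2\theta-1|}{2\sqrt{\theta(1-\theta)}}\,d\theta=1.$$
It follows that
$$|I|\le\max(|\alpha|^2,|\beta|^2)+|\alpha||\beta|\le\tfrac54(|\alpha|^2+|\beta|^2).$$
This proves the first bound. The second follows because $(s-t)u=(t\alpha+s\beta)/(s+t)$ is a convex combination of $\alpha$ and $\beta$. $\square$

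Since $\int\tilde f=\tau X$, expanding the squares shows that, when $\tau X=1$,
$$R=\int\frac{\|Y^*w\|^2}F+\int F+\int\|w\|^2-3. \tag{6}$$

## 4. Proof of Theorem 1(b)

### Factorizing the output

Write $\rho=\sum_k|\psi_k\rangle\langle\psi_k|$ and $\omega_\Phi=\sum_jp_j\,\iota_j\iota_j^*/d_{\nu_j}$, with isometric intertwiners $\iota_j:V_{\nu_j}\to\mathcal W$. Let $E=\bigoplus_{j,k}V_{\nu_j}$ and $Q=\bigoplus_{j,k}Q_{\nu_j}$. Give $\operatorname{Hom}(\mathcal H,E)$ the inner product $\tau(Y^*Y')$.

Define $T:L^2(G;QE)\to\operatorname{Hom}(\mathcal H,E)$ by
$$Tb=d\int|g\,b(g)\rangle\langle gv|\,dg,\qquad\text{so that}\qquad(T^*Y)(g)=Qg^{-1}Ygv.$$
Since $\|T^*Y\|^2\le\int\|Ygv\|^2=\tau(Y^*Y)$, the operator $B=T^*T$ satisfies $0\le B\le1$. All these maps act separately on the summands of $E$.

For an intertwiner $\iota:V_\nu\to\mathcal W$ and $\psi\in V$, define
$$Y_{\iota,\psi}x=\iota^*(x\otimes\bar\psi),\qquad a_{\iota,\psi}(g)=(U\iota Q_\nu)^*(v\otimes g^{-1}\bar\psi).$$
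We claim that
$$T^*Y_{\iota,\psi}=a_{D\iota,\psi},\qquad Ta_{\iota,\psi}=r_\nu^{-1}Y_{D\iota,\psi}. \tag{7}$$
The first identity is $\Pi=UD$. For the second, $U$ takes values in $v\otimes\bar V$, so $Ta_{\iota,\psi}=Y_{\iota',\psi}$ with $\iota'=d\int gU\iota Q_\nu g^{-1}dg$. This $\iota'$ is an intertwiner, so (5) gives $\iota'=P_\nu\iota'=r_\nu^{-1}D\iota$.

By (7), $B$ acts on the span of the functions $a_{\iota,\psi}$ as $D_\nu^2/r_\nu$ acts on $\iota$. In particular $D_\nu^2\le r_\nu$. Set
$$Y=\bigoplus_{j,k}\sqrt{\frac{p_jnd}{d_{\nu_j}}}\,Y_{\iota_j,\psi_k},\qquad a=\bigoplus_{j,k}\sqrt{\frac{p_jn}{e_{\nu_j}}}\,a_{\iota_j,\psi_k},\qquad b=B^{-1/2}a.$$
The definitions and (7) give
$$X:=Y^*Y=d\,\Phi(\rho),\qquad|a|^2=f_\rho=:f,\qquad Y=Tb,$$
where $|\cdot|$ denotes the pointwise norm.

We apply Lemma 5 with $w(g)=g\,b(g)$. Then $\tilde f=\operatorname{Re}\langle Bb,b\rangle$ pointwise. The part $Y_j$ of $Y$ with index $j$ has $\tau(Y_j^*Y_j)=p_j$, so
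$$\int\|Y_j^*gQ\|_2^2\,dg=p_j/r_{\nu_j}. \tag{8}$$

### Applying the trace inequality

If $\eta=0$, then $V$ is trivial and there is nothing to prove. Otherwise put $\varepsilon=2\eta\in(0,1/4]$ and $N=1-B$.

By Lemma 4, $D_\nu^2/r_\nu\ge(1-\eta)e^{-\eta}\ge1-\varepsilon$. Also $r_\nu\ge D_\nu^2\ge1-\varepsilon$. Hence, in $L^2$,
$$\|b\|^2\le(1-\varepsilon)^{-1}\le1+2\varepsilon,\qquad\|N^jb\|\le\varepsilon^j\|b\|.$$
Choose
$$F=\varepsilon+\sum_{j\ge0}\varepsilon^{-j}|N^jb|^2.$$
The series converges uniformly, because all $N^jb$ lie in one finite-dimensional space of continuous functions. We have $\int F\le\varepsilon+(1-\varepsilon)^{-2}\le1+5\varepsilon$.

Since $F\ge|b|^2$, (8) gives $\int\|Y^*w\|^2/F\le1+2\varepsilon$. Thus $R\le9\varepsilon$ by (6). With $\Theta=\varphi'(F)$, Lemma 5 yields
$$\Big|\int\big[\varphi(F)+\Theta(\tilde f-F)\big]-\tau\varphi(X)\Big|\le\tfrac{45}4\varepsilon. \tag{9}$$

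### Replacing $F$ by $f$

Write $h(x)=1-\sqrt{1-x}=\sum_{j\ge1}h_jx^j$, where $h_j\ge0$ and $\sum h_j=1$. Since $a=b-\sum h_jN^jb$, Cauchy–Schwarz gives $f\le(1+\varepsilon)F$. By Taylor's formula and $|\varphi''(x)|\le1/x$,
$$\int\big|\varphi(f)-\varphi(F)-\Theta(f-F)\big|\le\int\Big(f\log\frac fF-f+F\Big)\le6\varepsilon. \tag{10}$$

### Replacing $\tilde f$ by $f$

This step is needed only when there are multiplicities. Put $t=\sqrt F$. We first show that
$$|\langle b_1,[B,\Theta]b_2\rangle|\le21\sqrt\varepsilon\qquad\text{whenever }|b_1|,|b_2|\le t. \tag{11}$$
Let primes denote evaluation at $g'$. Then
$$\langle b_1,[B,\Theta]b_2\rangle=d\iint\langle gb_1,g'b_2'\rangle\,\langle\xi',\xi\rangle\,(\Theta'-\Theta)\,dg\,dg'.$$
The inequality between the geometric and logarithmic means gives $tt'|\Theta-\Theta'|\le|t-t'|(t+t')$. So the left side of (11) is at most $\sqrt{I_1I_2}$, where
$$I_1=d\iint(t-t')^2|\langle\xi',\xi\rangle|^2,\qquad I_2=d\iint(t+t')^2\,\big|\langle gb_1/t,\,g'b_2'/t'\rangle\big|^2.$$

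For $I_1$, use
$$(t-t')\langle\xi',\xi\rangle=\langle(\sqrt X-t')\xi',\xi\rangle-\langle\xi',(\sqrt X-t)\xi\rangle.$$
The second bound of Lemma 5 then gives $I_1\le4R\le36\varepsilon$. For $I_2$, use $(t+t')^2\le2(F+F')$ and $d\operatorname{Tw}(Q)\le(1-\varepsilon)^{-1}$. These give $I_2\le4(1-\varepsilon)^{-1}\int F\le12$. This proves (11).

Define a linear functional on absolutely summable power series by $\mathcal L(x^jy^l)=\langle N^jb,\Theta N^lb\rangle$. Then
$$\int\Theta(\tilde f-f)=\mathcal L\Big(\tfrac{(1-x)+(1-y)}2-\sqrt{(1-x)(1-y)}\Big)=\mathcal L\big((x-y)\,e(x,y)\big),$$
where
$$e(x,y)=\tfrac12\big(h(x)-h(y)\big)\frac{h(x)-h(y)}{x-y}=\sum e_{jl}x^jy^l.$$
For $0\le s\le1/2$,
$$\sum|e_{jl}|s^{j+l}\le h(s)h'(s)=\tfrac12\big((1-s)^{-1/2}-1\big)\le s/2.$$
Moreover, $\mathcal L((x-y)x^jy^l)=\langle N^jb,[N,\Theta]N^lb\rangle$ and $|N^jb|\le\varepsilon^{j/2}t$. Taking $s=\sqrt\varepsilon$ and using (11), we obtain
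$$\Big|\int\Theta(\tilde f-f)\Big|\le\tfrac{21}2\varepsilon. \tag{12}$$

Adding (9), (10) and (12) gives $|\tau\varphi(X)-\int\varphi(f)|\le28\varepsilon\le60\eta$. $\square$

## 5. Proof of Theorem 2

Identify $\overline{\mathcal H_J}$ with $\mathcal H_J$, so that $\overline{|{-j}\rangle}$ becomes $|j\rangle$ up to a phase. Let $P_l$ project onto spin $K+l$, and put
$$\mathsf A_{lj}=\|P_l(|K\rangle\otimes|j\rangle)\|^2.$$
This vanishes for $l<j$, and $\sum_l\mathsf A_{lj}=1$. The Choi state of $\Psi_j$ is the twirl of the pure state $|K\rangle\otimes|j\rangle$. Hence
$$\Psi_j=\sum_{l\ge j}\mathsf A_{lj}\Phi_l. \tag{13}$$
A standard special value of the Clebsch–Gordan coefficients [10, §8.5] is
$$\mathsf A_{ii}=\frac{(2K)!\,(2K+2i+1)!}{(2K+J+i+1)!\,(2K-J+i)!}=\delta_i. \tag{14}$$

### Part (a)

By (4), (13) and (14), $\|\Phi_i-\Psi_i\|_\diamond=2(1-\delta_i)$. The product defining $\delta_i$ gives $1-\delta_i\le\ell_i/(2K+1)$, with asymptotic equality for fixed $J,i$.

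For the last assertion, write $\Phi_i-\Psi_i=\sum_{l>i}\mathsf A_{li}(\Phi_i-\Phi_l)$. This map annihilates the identity. As $K\to\infty$, the quantity
$$\frac dn\langle v,\Phi_l(|{-i}\rangle\langle -i|)v\rangle=\frac{(2K+1)\mathsf A_{li}}{2K+2l+1}$$
tends to $1$ for $l=i$ and to $0$ otherwise. Testing on the unitary $2|{-i}\rangle\langle -i|-1$ therefore gives
$$(d/n)\|\Phi_i-\Psi_i\|_{\infty\to\infty}\ge(2-o(1))(1-\delta_i).\qquad\square$$

### Part (b)

Let $K\ge J$. Then $\mathsf A$ is an invertible triangular matrix indexed by $-J,\dots,J$. Put $\mathsf W=\mathsf A^{-1}$ and $\Sigma_r(l)=\sum_{j\le r}\mathsf W_{jl}$.

**Lemma 6.** If $-J-1\le r\le J$ and $\ell_r\le2K$, then $\Sigma_r(l)\ge0$ for all $l$.

*Proof.* We have $\Sigma_{-J-1}=0$ and $\Sigma_J=1$, and $\Sigma_r(l)=0$ for $l>r$. So assume $-J\le l\le r<J$.

We first compute $\mathsf W$. Put $x_l=(K+l)(K+l+1)$. Applying the total raising operator to $P_l(|K\rangle\otimes|j\rangle)$ gives $\ell_j\mathsf A_{l,j+1}=(x_l-x_j)\mathsf A_{lj}$.

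In matrix form this is $\mathsf{XA}=\mathsf A(\mathsf X+\mathsf N)$, where $\mathsf X=\operatorname{diag}(x_l)$ and the only nonzero entries of $\mathsf N$ are $\mathsf N_{j+1,j}=\ell_j$. Hence $\mathsf{WX}=(\mathsf X+\mathsf N)\mathsf W$, that is,
$$(x_l-x_j)\mathsf W_{jl}=\ell_{j-1}\mathsf W_{j-1,l}.$$
Starting from $\mathsf W_{ll}=1/\delta_l$, we find for $j\ge l$
$$\mathsf W_{jl}=(-1)^{j-l}\frac{(2K+J+l+1)!\,(2K-J+l)!\,(J-l)!\,(J+j)!}{(2K)!\,(J+l)!\,(J-j)!\,(j-l)!\,(2K+j+l+1)!}. \tag{15}$$

Next we use a telescoping identity of Wilf–Zeilberger type. With $y=2K+2l+2$ and $k=r-l$,
$$\Delta_r(l):=\Sigma_r(l)-\Sigma_r(l+1)=\frac{\ell_r\,y}{\ell_l\,(y+k)}\,\mathsf W_{rl}. \tag{16}$$
We prove this by induction on $r$. It is clear for $r=l$. For $r>l$ we have $\Delta_r(l)-\Delta_{r-1}(l)=\mathsf W_{rl}-\mathsf W_{r,l+1}$, and (15) gives
$$\ell_{r-1}\mathsf W_{r-1,l}=-k(y+k-1)\mathsf W_{rl},$$
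$$\ell_l(y+k)\mathsf W_{r,l+1}=-k\big(y^2-(2l+1)y-\ell_l\big)\mathsf W_{rl}.$$
The induction step thus reduces to
$$y\big(\ell_r+k(y+k)\big)=\ell_l(y+k)+k\big(y^2-(2l+1)y-\ell_l\big).$$
This holds because $\ell_r=\ell_l-k(2l+k+1)$.

For $-J<l\le r$, (15) and (16) give
$$-\frac{\Delta_r(l-1)}{\Delta_r(l)}=\frac{J-l}{r+1-l}\cdot\frac{J+l+1}{K+l+1}\cdot\frac{K+l}{2K-J+l}\cdot\frac{2K+r+2+l}{2K+J+1+l}.$$
Since $r+1\le J\le K$, each factor is positive and nondecreasing in $l$. At $l=r$ the product equals
$$\frac{(2K+2r)\,\ell_r}{2K(2K+2r+1)-\ell_r},$$
which is at most $1$ when $\ell_r\le2K$.

Therefore $\Sigma_r(l)=\Delta_r(r)+\Delta_r(r-1)+\dots+\Delta_r(l)$ is an alternating sum with positive first term and nonincreasing absolute values. It is nonnegative. $\square$

Assume $\ell_i\le2K$. We claim that
$$\operatorname{Tr}(P_i\omega)\le\delta_i\qquad\text{for every PPT state }\omega\text{ on }\mathcal H_K\otimes\mathcal H_J. \tag{17}$$
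Twirling preserves the PPT property and the numbers $p_l=\operatorname{Tr}(P_l\omega)$, so we may assume that $\omega$ is invariant. By (13), $\omega=\sum_jy_j\omega_{\Psi_j}$, where $y=\mathsf Wp$ and $\sum_jy_j=1$.

As in [7], apply time reversal to the second factor. This is a transposition followed by a unitary conjugation. It commutes with rotations and sends $|j\rangle\langle j|$ to $|{-j}\rangle\langle -j|$. Since $\omega$ is PPT, $\omega'=\sum_jy_{-j}\omega_{\Psi_j}$ is a state. Put $p'_l=\operatorname{Tr}(P_l\omega')\ge0$.

Because $\ell_{-i-1}=\ell_i$, Lemma 6 applies with both $r=i$ and $r=-i-1$. It gives
$$\sum_{j\le i}y_j=\sum_l\Sigma_i(l)p_l\ge\frac{p_i}{\delta_i},\qquad\sum_{j>i}y_j=\sum_l\Sigma_{-i-1}(l)p'_l\ge0.$$
Adding these inequalities proves (17).

Now let $\Lambda$ be any PPT channel, equivariant or not. Then
$$\|\Phi_i-\Lambda\|_\diamond\ge\|\omega_{\Phi_i}-\omega_\Lambda\|_1\ge2\big(1-\operatorname{Tr}(P_i\omega_\Lambda)\big)\ge2(1-\delta_i).$$
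Entanglement-breaking channels are PPT, and $\Psi_i$ is entanglement breaking. So $\Psi_i$ is optimal in both classes.

Conversely, suppose $\ell_i>2K$. Then $i>-J$, because $\ell_{-J}=2J\le2K$. The recursion for $\mathsf A$ gives
$$\mathsf A_{i,i-1}=\frac{\ell_{i-1}}{2(K+i)}\,\delta_i=\frac{\ell_i+2i}{2K+2i}\,\delta_i>\delta_i.$$
By (4) and (13), $\Psi_{i-1}$ is strictly closer to $\Phi_i$ than $\Psi_i$ is. $\square$

Applying (17) to product vectors gives a further exact result. If $K\ge J$ and $\ell_i\le2K$, the largest possible output eigenvalue of $\Phi_i$ is $(2J+1)\delta_i/(2K+2i+1)$. It is attained at the input $|{-i}\rangle$.

## 6. Proof of Theorem 3

### Part (a)

We use the factorization of Section 4. On spin $K+i$ we have $D^2=\delta_i$ and $r=(2K+2i+1)/(2K+1)$. So $B$ acts on the corresponding part of $a$ as the scalar
$$\delta_i'=\frac{2K+1}{2K+2i+1}\,\delta_i=\prod_{k=1}^{J+i}\Big(1-\frac{J-i+1}{2K+1+k}\Big)\ge1-\frac{\ell_{-i}}{2K+1}.$$
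Consequently $\tilde f=f$ and $\int\|w\|^2=\sum p_i/\delta_i'$. By Cauchy–Schwarz,
$$\|Y^*w\|^2\le f\sum_i\|Y_i^*gQ\|_2^2/\delta_i'.$$
Take $F=f+\kappa$ with $\kappa>0$. Then (6) and (8) give
$$R\le\kappa+\sum_ip_i\Big(\frac1{\delta_i}+\frac1{\delta_i'}-2\Big)\le\kappa+\sum_ip_i\frac{\eta_i}{1-\eta_i}.$$
Apply Lemma 5 and let $\kappa\downarrow0$. $\square$

### Part (b)

From now on write $\eta,\delta,\delta'$ for $\eta_i,\delta_i,\delta_i'$. Put $M=K+i$ and $d'=2M+1$. All constants are absolute.

The case $J=0$ is trivial. Otherwise $1\le2J\le\eta(2K+1)$. By part (a), it suffices to treat $\eta$ below a small absolute constant. Then $K$ and $M$ are large and $J/K=O(\eta)$.

Let $\rho=|\psi\rangle\langle\psi|$. Put $u_k=|k-i\rangle\in\mathcal H_J$, taken to be zero when out of range, and
$$a_k(g)=\sqrt n\,\langle gu_k,\psi\rangle.$$
Then $f=|a_0|^2$, and $\|a_k\|_2=1$ when $u_k\ne0$. Let $v_j=|K-j\rangle\in\mathcal H_K$ and $v'_l=|M-l\rangle\in\mathcal H_M$.

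With $Y$ from Section 4, put $A=A_\psi=(\delta')^{-1/2}Y^*:\mathcal H_M\to\mathcal H_K$. This operator depends linearly and equivariantly on $\psi$. Put $Z=d/\delta'=d'/\delta$. For a suitable phase of the intertwiner, Section 4 gives
$$\langle gv_0,Agv_0'\rangle=a_0(g),\qquad A=Z\int a_0\,|gv_0\rangle\langle gv_0'|,\qquad\Phi_i(\rho)=\frac{AA^*}Z. \tag{18}$$

**Step 1: an exact formula for the error.** Write $a_0=te^{\mathrm i\phi}$ with $t\ge0$. By real analyticity, $t>0$ almost everywhere. On $\mathcal H_K\oplus\mathcal H_M$ put
$$\mathcal A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad\Xi=\frac{(gv_0,\,e^{-\mathrm i\phi}gv_0')}{\sqrt2},\qquad\zeta=(\mathcal A-t)\Xi.$$
Define, by continuity at $0$ and $1$,
$$\gamma(z)=\frac{z^2-1-z\log z^2}{(z-1)^2}.$$
The numerator is $(z-1)^3/3+O((z-1)^4)$ near $1$. So $\gamma$ is bounded on $\mathbb R$, smooth near $\pm1$, and $\gamma(\pm1)=0$.

By (18),
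$$\int\langle\Xi,\mathcal A^2\Xi\rangle=\frac12\Big(\frac1\delta+\frac1{\delta'}\Big),\qquad\langle\Xi,\mathcal A\Xi\rangle=t,$$
$$\int t\,\langle\Xi,\mathcal A\log(\mathcal A^2)\,\Xi\rangle=\frac1Z\operatorname{Tr}(AA^*\log AA^*)=\log Z-S(\Phi_i(\rho)).$$
Therefore
$$\mathcal R:=\int\langle\zeta,\gamma(\mathcal A/t)\zeta\rangle=S(\Phi_i(\rho))+\int f\log f-\log Z+\frac12\Big(\frac1\delta+\frac1{\delta'}-2\Big).$$
We have $\log Z=\frac12\log(dd')-\frac12\log(\delta\delta')$, and $\delta,\delta'=1+O(\eta)$. Hence
$$S(\Phi_i(\rho))-\tfrac12\log(dd')+\int f\log f=\mathcal R+O(\eta^2). \tag{19}$$
It remains to prove that $\mathcal R=O(\eta^{3/2})$.

**Step 2: matrix coefficients.** By equivariance and conservation of weight,
$$\langle gv_j,Agv_l'\rangle=c_{jl}\,a_{l-j}(g),$$
with $c_{00}=1$. We set $c_{jl}=0$ if $u_{l-j}=0$. Taking matrix elements of $S_\pm A_\psi-A_\psi S_\pm=A_{S_\pm\psi}$, where $S_\pm$ are the ladder operators, gives
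$$\sqrt{2K}\,c_{10}=\sqrt{\ell_i},\qquad\sqrt{2M}\,c_{01}=-\sqrt{\ell_{-i}},\qquad\sqrt{2K}\,c_{11}=\sqrt{2M}+\sqrt{\ell_{-i}}\,c_{01},$$
$$\sqrt{4K-2}\,c_{21}=\sqrt{\ell_i}\,c_{11}+\sqrt{2M}\,c_{10},\qquad\sqrt{4M-2}\,c_{12}=-\sqrt{\ell_{-i}}\,c_{11}+\sqrt{2K}\,c_{01}.$$

Put $\varepsilon_\pm=\ell_{\pm i}/(2K)$, so that $M/K=1+\varepsilon_--\varepsilon_+$. Then $c_{11}>0$ and
$$c_{11}^2=1-\varepsilon_+-\varepsilon_-+O(\eta^2).$$
Up to factors $1+O(\eta)$, the numbers $c_{10}^2,\ c_{01}^2,\ c_{21}^2,\ c_{12}^2$ equal $\varepsilon_+,\ \varepsilon_-,\ 2\varepsilon_+,\ 2\varepsilon_-$ respectively.

On the other hand, Schur orthogonality and the product formulas for $\delta,\delta'$ give
$$\sum_j|c_{jl}|^2=\frac1\delta=1+\varepsilon_++O(\eta^2),\qquad\sum_l|c_{jl}|^2=\frac1{\delta'}=1+\varepsilon_-+O(\eta^2).$$
Subtracting the entries just computed, we find
$$\sum_{j\ge l+2}|c_{jl}|^2=O(\eta^2)\quad(l=0,1),\qquad\sum_{l\ge j+2}|c_{jl}|^2=O(\eta^2)\quad(j=0,1). \tag{20}$$

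**Step 3: localizing the error.** Put
$$q^2=\frac{\ell_i|a_{-1}|^2+\ell_{-i}|a_1|^2}{\ell_i+\ell_{-i}},\qquad\Xi_\pm=\frac{(gv_1,\,\pm e^{-\mathrm i\phi}gv_1')}{\sqrt2}.$$
Then $\int q^2=1$. Expand vectors in the bases $gv_j$ and $gv_l'$. The components of $\zeta$ of index $0$ vanish. By Step 2, $\zeta=\zeta_1+\zeta_2$ with
$$\zeta_1\in\operatorname{span}(\Xi_+,\Xi_-),\qquad\|\zeta_1\|^2\le C\eta q^2,\qquad\int\|\zeta_2\|^2\le C\eta^2.$$
In the same way,
$$\langle\Xi_\pm,(\mathcal A\mp t)\Xi_\pm\rangle=\pm(c_{11}-1)t=O(\eta t),\qquad\|(\mathcal A\mp t)\Xi_\pm\|^2\le C\eta q^2+e.$$
Here $e=e(g)\ge0$ collects $(c_{11}-1)^2t^2$ and the terms covered by (20), so $\int e\le C\eta^2$.

We now estimate the matrix of $\gamma(\mathcal A/t)$ on $\Xi_+,\Xi_-$. For the diagonal entries use
$$|\gamma(z)-\gamma'(\pm1)(z\mp1)|\le C(z\mp1)^2\qquad(z\in\mathbb R).$$
For the off-diagonal entries write $\gamma(z)=(z-1)\tilde\gamma(z)(z+1)$, with $\tilde\gamma$ bounded. Since $\gamma$ is also bounded, every entry has absolute value at most
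$$C\eta+C\min\{1,(\eta q^2+e)/t^2\}.$$

By Cauchy–Schwarz, the terms of $\mathcal R$ containing $\zeta_2$ contribute $O(\eta^{3/2})$. Considering the cases $t^2\le\eta q^2$ and $t^2>\eta q^2$ separately shows that
$$q^2\min\{1,(\eta q^2+e)/t^2\}\le q^2\min\{1,\eta q^2/t^2\}+e/\eta.$$
Altogether,
$$|\mathcal R|\le C\eta^{3/2}+C\eta\int\frac{\eta q^4}{\eta q^2+t^2}. \tag{21}$$

**Step 4: the region near the zeros of $a_0$.** We integrate by parts, in the spirit of Lions and Villani [11]. Let $\Lambda^2=J(J+1)-i^2\ge J$. Let $\mathcal X_1,\mathcal X_2$ be the left-invariant vector fields generated by $\mathrm iS_x/\Lambda$ and $\mathrm iS_y/\Lambda$. Then
$$q^2=|\mathcal X_1a_0|^2+|\mathcal X_2a_0|^2.$$
For $-2\le k\le1$ we have $\ell_{k-i}\le\Lambda^2+3J\le4\Lambda^2$. Schur orthogonality therefore gives $\|\mathcal X_1^2a_0\|_2=\|S_x^2u_0\|/\Lambda^2\le4$, and likewise for $\mathcal X_2$.

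Let $y$ be $\operatorname{Re}a_0$ or $\operatorname{Im}a_0$, let $\mathcal X$ be either field, and put $h=\mathcal Xy$. The function
$$\Gamma(y,h)=\sqrt\eta\,h^2\arctan\frac y{\sqrt\eta\,h},\qquad\Gamma(y,0)=0,$$
is $C^1$ on $\mathbb R^2$. It satisfies $\partial_y\Gamma=\eta h^3/(\eta h^2+y^2)$ and $|\partial_h\Gamma|\le4\sqrt\eta\,|h|$. Invariance of Haar measure gives $\int\mathcal X[\Gamma(y,h)]=0$, so
$$\int\frac{\eta h^4}{\eta h^2+y^2}\le4\sqrt\eta\,\|h\|_2\,\|\mathcal Xh\|_2\le16\sqrt\eta.$$

At each point, one of the four choices of $(y,\mathcal X)$ has $q^2/4\le h^2\le q^2$, and always $y^2\le t^2$. Hence the integral in (21) is $O(\sqrt\eta)$. Thus $\mathcal R=O(\eta^{3/2})$, and (19) completes the proof. $\square$

## References

1. T. Aschieri, B. Ruba, J. P. Solovej, *SU(2)-equivariant quantum channels: semiclassical analysis*, arXiv:2404.04133.
2. T. Aschieri, B. Ruba, J. P. Solovej, *Optimal remainder estimates in the quantization of complex projective spaces*, arXiv:2508.19968.
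3. R. van Haastrecht, *Limit formulas for the trace of the functional calculus of quantum channels for SU(2)*, J. Lie Theory 34 (2024), 653–676; *Functional calculus of quantum channels for the holomorphic discrete series of SU(1,1)*, arXiv:2408.13083.
4. M. Christandl, R. König, G. Mitchison, R. Renner, *One-and-a-half quantum de Finetti theorems*, Comm. Math. Phys. 273 (2007), 473–498.
5. R. König, G. Mitchison, *A most compendious and facile quantum de Finetti theorem*, arXiv:quant-ph/0703210.
6. G. Chiribella, *On quantum estimation, quantum cloning and finite quantum de Finetti theorems*, Proceedings of TQC 2010.
7. H.-P. Breuer, *State space structure and entanglement of rotationally invariant spin systems*, arXiv:quant-ph/0506224.
8. Z. Wang, Z. Wang, *Relative entropy of entanglement of rotationally invariant states*, arXiv:0812.0074.
9. R. Reuvers, *Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry*, arXiv:2609.33498.
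10. D. A. Varshalovich, A. N. Moskalev, V. K. Khersonskii, *Quantum Theory of Angular Momentum*, World Scientific, 1988.
11. P.-L. Lions, C. Villani, *Régularité optimale de racines carrées*, C. R. Acad. Sci. Paris 321 (1995), 1537–1541.
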